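# A short proof of Lambert's theorem on mean curvature flow in a timelike cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lambert's theorem states that spacelike mean curvature flow meeting a convex timelike cone perpendicularly exists for all time and, after rescaling, converges to a piece of a hyperboloid. We prove it from one observation: if $S$ is the support function, then $S^2-2nt$ is a subsolution of the heat equation. This gives long-time existence and $C^1$ convergence at once, with no evolution equation for the curvature. Linear parabolic estimates then give smooth convergence of the whole flow, up to the boundary, at rate $O(1/t)$.

## 1. The theorem

Let $n\ge2$, and let $\mathbb H^n=\{\langle x,x\rangle=-1,\ x_{n+1}>0\}$ be the unit hyperboloid in Minkowski space $\mathbb R^{n+1}_1$. Let $\Omega\subset\mathbb H^n$ be a compact convex domain with smooth boundary, and put
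$$K=\{rx:r>0,\ x\in\Omega\},\qquad \Sigma=\{rx:r>0,\ x\in\partial\Omega\}.$$
These are the convex timelike cones of [5]. Let $\mu$ be the outer unit normal of $\Sigma$, and let $B(v,w)=\langle d\mu(v),w\rangle$ be its second fundamental form. Since $K$ is a convex cone, at each $X\in\Sigma$ we have
$$\langle X,\mu\rangle=0,\qquad B(X,\cdot)=0,\qquad B\ge0. \tag{1}$$

For a spacelike hypersurface in $K$ with position vector $X$, let $\nu$ be the future unit normal and $h(v,w)=\langle d\nu(v),w\rangle$ the second fundamental form. Write $\kappa_i$ for the principal curvatures and $H=\sum\kappa_i$. Define the positive functions
$$\rho=\sqrt{-\langle X,X\rangle},\qquad S=-\langle X,\nu\rangle .$$

Let $M$ be a compact connected $n$-manifold with boundary. The flow is
$$\partial_tX=H\nu\ \text{ on } M,\qquad X\in\Sigma\ \text{ and }\ \langle\nu,\mu\rangle=0\ \text{ on }\partial M. \tag{2}$$
A *solution* is a $C^1$ family $X:M\times[0,T)\to K$ of spacelike embeddings such that, for $t>0$, the images $M_t$ form a smooth family and (2) holds. Smoothness at the corner $\partial M\times\{0\}$ cannot be required, since no higher compatibility conditions are assumed. The homothetic solutions $G_k$ are given by $\rho^2=k^2+2nt$. We write $|\cdot|$ for the area of a hypersurface.

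**Theorem.** *Let $X_0:M\to K$ be a smooth spacelike embedding satisfying the boundary conditions in (2). Put $a=\min_{M_0}\rho$ and $b=\max_{M_0}\rho$.*

**(i)** *There is a unique solution of (2) on $[0,\infty)$ starting from $X_0$. Each $M_t$ is a radial graph $\{\rho(x,t)x:x\in\Omega\}$ and lies between $G_a$ and $G_b$:*
$$a^2+2nt\le\rho^2\le b^2+2nt.$$

**(ii)** *The unit-area hypersurfaces $|M_t|^{-1/n}M_t$ converge smoothly, up to the boundary, to the piece of hyperboloid $|\Omega|^{-1/n}\Omega$. More precisely, for each $m$ there is a constant $C_m$, depending on $M_0$ and $\Omega$, such that*
$$\Big\|\,|M_t|^{-1/n}\rho(\cdot,t)-|\Omega|^{-1/n}\Big\|_{C^m(\Omega)}\le \frac{C_m}{t}\qquad(t\ge1).$$

### Previous results

Lambert [5, Theorems 1.3 and 1.4] obtained (i), convergence in $C^1$, and smooth interior convergence along a sequence of times. His is the only earlier proof I know in this generality.

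Klingenberg, Lambert and Scheuer [3] allow other contact angles, but assume $n=2$, a strictly convex cone and strictly mean convex initial data. Lambert and Lotay [6] treat cylinders over convex domains in any codimension. Gao and Mao [2] prove smooth convergence in the present cones for a different flow, the inverse mean curvature flow.

After bounding $\rho^2-2nt$, the proof in [5] applies the maximum principle in turn to
$$(C+2nt)\frac HS,\qquad H^2,\qquad S-C\rho^2,\qquad J=\frac{S^2}{\rho^2}-1,\qquad J\log(C+2nt).$$
It then constructs cutoff functions, proves interior bounds for $h$ and inductively for all $\nabla^m h$, and extracts a convergent subsequence.

### What is new

We replace these five functions by the single function $S^2-2nt$, whose evolution is minus a sum of squares. The resulting estimate shows that the coefficients of the rescaled equation converge uniformly, so all higher-order convergence follows from linear estimates. The curvature evolution equations, the cutoff construction and the compactness argument are no longer needed. The conclusion (ii) is also stronger than that of [5].

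The formulas (3) and (5) below are Lambert's, building on Ecker–Huisken [1] and Stahl [8], and we derive them again. The evolution equation of $S^2$ also appears in [6, §3]. The logarithmic graph function and the rescaling are standard; compare [3].

We quote three textbook results: the maximum principle, the quasilinear existence theorem (A) in §3, and the linear estimates (B) in §4. The first two are also used in [5].

## 2. The estimate

**Lemma.** *Let $c=\max_{M_0}S$. Every solution of (2) satisfies*
$$a^2+2nt\le\rho^2\le b^2+2nt,\qquad S^2\le c^2+2nt.$$

*Proof.* We compute for $t>0$, in the smooth parametrisation obtained by flowing along $H\nu$ from a positive time. Let $L=\partial_t-\Delta$, where $\Delta$ is the Laplacian of $M_t$.

*Interior.* The Gauss and Codazzi formulas give $\Delta X=H\nu$ and $\Delta\nu=\nabla H+|h|^2\nu$. Differentiating $\langle\nu,\partial_iX\rangle=0$ in time gives $\partial_t\nu=\nabla H$. Hence $LX=0$ and $L\nu=-|h|^2\nu$. The product rule
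$$L\langle v,w\rangle=\langle Lv,w\rangle+\langle v,Lw\rangle-2g^{ij}\langle\partial_iv,\partial_jw\rangle$$
now yields
$$L(\rho^2-2nt)=0,\qquad LS=2H-|h|^2S. \tag{3}$$
Therefore $LS^2=4HS-2|h|^2S^2-2|\nabla S|^2$, which is the same as
$$\boxed{\,L(S^2-2nt)=-2\sum_{i=1}^n(S\kappa_i-1)^2-2|\nabla S|^2\le0.\,} \tag{4}$$

*Boundary.* Along $\partial M_t$, the vector $\mu$ is the outer conormal. The tangential part $\xi=X-S\nu$ of $X$ is orthogonal to both $\nu$ and $\mu$, so it is tangent to $\partial M_t$. Differentiating $\langle\nu,\mu\rangle=0$ along $\xi$ gives $h(\xi,\mu)+B(\xi,\nu)=0$. By (1),
$$\partial_\mu\rho^2=-2\langle X,\mu\rangle=0,\qquad
\partial_\mu S=-h(\mu,\xi)=B(\xi,\nu)=-S\,B(\nu,\nu)\le0. \tag{5}$$

The maximum principle states that $\max_{M_t}f$ is nonincreasing if $Lf\le0$ on $M_t$ and $\partial_\mu f\le0$ on $\partial M_t$. Apply it to $\pm(\rho^2-2nt)$ and $S^2-2nt$, which are continuous up to $t=0$. ∎

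## 3. Existence: proof of (i)

**Radial graphs.** Let $X:M\to K$ be a spacelike embedding with $X(\partial M)\subset\Sigma$. Rays in $K$ are timelike, so $\chi=X/\rho:M\to\Omega$ has invertible differential. It thus maps interior to interior, and by assumption it maps boundary to boundary. Since $M$ is compact, $\chi$ is a covering. Since $\Omega$ is simply connected, $\chi$ is a diffeomorphism. The hypersurface is therefore a graph
$$Y(x)=e^{u(x)}x,\qquad x\in\Omega,\qquad u=\log\rho.$$

Let $\sigma$ and $D$ be the metric and connection of $\mathbb H^n$. Indices on $x$, $u$ and $Y$ denote covariant derivatives and are raised with $\sigma$. We have $Y_i=e^u(x_i+u_ix)$, so the induced metric is $g_{ij}=e^{2u}(\sigma_{ij}-u_iu_j)$. The graph is spacelike exactly when $|Du|<1$. Put $W=\sqrt{1-|Du|^2}$. Using $x_{ij}=\sigma_{ij}x$, we find
$$\nu=\frac{x+Du}{W},\qquad S=\frac{\rho}{W},\qquad h_{ij}=-\langle Y_{ij},\nu\rangle=S\,(u_{ij}+\sigma_{ij}-u_iu_j). \tag{6}$$

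If $N$ is the outer unit normal of $\partial\Omega$, then $\mu(rx)=N(x)$, so $\langle\nu,\mu\rangle=D_Nu/W$. Also $Y=S\nu-W^{-2}u^iY_i$. Writing $X(p,t)=Y(\chi(p,t),t)$ and taking normal and tangential parts, we see that (2) is equivalent to
$$u_t=e^{-2u}\big(P^{ij}u_{ij}+n\big),\qquad D_Nu=0\ \text{ on }\partial\Omega,\qquad P^{ij}=\sigma^{ij}+\frac{u^iu^j}{W^2}, \tag{7}$$
together with the ordinary differential equation
$$\partial_t\chi=V(\chi,t),\qquad V=W^{-2}u_t\,Du. \tag{8}$$

**Short time.** Fix $\alpha\in(0,1)$, and write $C^{m+\alpha}$ for the parabolic Hölder spaces. We use the standard existence and continuation theorem [7, Chapters VIII and XIII].

> **(A)** Let $A^{ij}(x,z,p)$ and $E(x,z,p)$ be smooth on an open set $\mathcal U$ of 1-jets over $\Omega$, with $(A^{ij})$ positive definite. Let $u_0$ be smooth, with 1-jet in $\mathcal U$ and $D_Nu_0=0$ on $\partial\Omega$. Then
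> $$u_t=A^{ij}(x,u,Du)u_{ij}+E(x,u,Du),\qquad D_Nu=0,\qquad u(\cdot,0)=u_0$$
> has a unique solution on a maximal interval $[0,T)$. It is smooth for $t>0$ and $C^{2+\alpha}$ up to $t=0$. If $T<\infty$, its 1-jet does not stay in a compact subset of $\mathcal U$.

Apply (A) to (7) with $\mathcal U=\{|p|<1\}$.

To recover the parametrisation, note that $V$ is continuous, tangent to $\partial\Omega$, and smooth for $t>0$. Near $t=0$, the scaled Schauder estimate for $u-u_0=O(t)$ on cylinders of radius $\sqrt t/2$ gives $|D^3u|\le Ct^{-1/2}$. Hence $|DV|\le Ct^{-1/2}$, which is integrable. So (8) has a unique $C^1$ solution by diffeomorphisms starting from $X_0/\rho$. This gives the unique solution of (2) on $[0,T)$.

**Long time.** By (6) and the Lemma,
$$|Du|^2=1-\frac{\rho^2}{S^2}\le\frac{c^2-a^2}{c^2+2nt}\le1-\frac{a^2}{c^2}<1. \tag{9}$$
The Lemma also bounds $u$ on bounded time intervals. Thus $T=\infty$ by (A), and (i) is proved. ∎

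## 4. Convergence: proof of (ii)

Define $R$, a new time $\tau$, and a rescaled graph function $\varphi$ by
$$R=\sqrt{a^2+2nt}=ae^{n\tau},\qquad \varphi=u-\log R.$$
The Lemma and (9) give
$$0\le\varphi\le\frac{b^2-a^2}{2R^2},\qquad |D\varphi|^2\le\frac{c^2-a^2}{R^2}. \tag{10}$$
The area is $|M_t|=R^n\int_\Omega e^{n\varphi}W=R^n|\Omega|\,(1+O(R^{-2}))$. Consequently
$$|M_t|^{-1/n}\rho=|\Omega|^{-1/n}\,(1+\varepsilon(t))\,e^{\varphi},\qquad \varepsilon(t)=O(1/t). \tag{11}$$
**Convergence in $C^1$ is now immediate from (10) and (11).**

For higher derivatives, note that $d\tau/dt=R^{-2}$. Equation (7) becomes
$$\varphi_\tau=A^{ij}\varphi_{ij}+q\varphi,\qquad D_N\varphi=0\ \text{ on }\partial\Omega, \tag{12}$$
where
$$A^{ij}=e^{-2\varphi}P^{ij},\qquad q=n\,\frac{e^{-2\varphi}-1}{\varphi}\quad(q=-2n\text{ at }\varphi=0).$$
These coefficients are smooth functions of $(x,\varphi,D\varphi)$, which stays in a compact subset of $\{|p|<1\}$ by (9) and (10). We regard (12) as a linear equation and use the following standard estimates; see [7, Chapters IV and VII] or [4, Chapter IV and Lemma II.3.3]. Put $Q_s=\Omega\times[s,s+1]$ and $Q_s'=\Omega\times[s-1,s+1]$.

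> **(B)** Let $\varphi$ be a smooth solution on $Q'_s$ of a linear problem of the form (12). Suppose that the eigenvalues of $A$ lie in $[\Lambda^{-1},\Lambda]$ and that $|q|\le\Lambda$. Then, for $m\ge1$,
> $$\|\varphi\|_{C^{m+\alpha}(Q_s)}\le C\sup_{Q'_s}|\varphi|.$$
> The constant depends only on $\Omega,m,\alpha,\Lambda$ and on:
> - a modulus of continuity of $A$, if $m=1$ (the $L^p$ estimate and Sobolev embedding);
> - bounds for $A$ and $q$ in $C^{m-2+\alpha}(Q_s')$, if $m\ge2$ (the Schauder estimate).

We claim that, for each $m\ge1$,
$$\|\varphi\|_{C^{m+\alpha}(Q_s)}\le C_me^{-2ns}\qquad\text{for all }s>m. \tag{13}$$

By (10), $\sup_{Q_s'}|\varphi|\le Ce^{-2ns}$, and $A^{ij}\to\sigma^{ij}$ uniformly as $\tau\to\infty$. Since $A$ is continuous, it is therefore uniformly continuous on $\Omega\times[0,\infty)$. So (B) with $m=1$ holds with a constant independent of $s$, which proves (13) for $m=1$.

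If (13) holds for $m$, then $A$ and $q$ are bounded in $C^{m-1+\alpha}(Q_s')$, uniformly for $s>m+1$. Then (B) gives (13) for $m+1$, and the claim follows.

Since $e^{-2n\tau}=a^2/(a^2+2nt)$, we obtain $\|\varphi(\cdot,t)\|_{C^m(\Omega)}=O(1/t)$ for every $m$. With (11), this proves (ii) for large $t$. The remaining compact range of times $t\ge1$ is covered by smoothness. ∎

## 5. Remarks

**1. The parametrisations converge too.** By (7), (8) and (13), $\|V\|_{C^1(\Omega)}=O(t^{-2})$, which is integrable at infinity. Hence $\chi(\cdot,t)$ converges in $C^1$ to a diffeomorphism $\chi_\infty:M\to\Omega$, and $|M_t|^{-1/n}X(\cdot,t)\to|\Omega|^{-1/n}\chi_\infty$ in $C^1$.

**2. Mean convexity.** Lambert also notes that mean convexity is preserved [5, Theorem 6.3]. To see this, differentiate (7) in $t$. The function $u_t=H/S$ solves a homogeneous linear parabolic Neumann problem whose coefficients are bounded on bounded time intervals. So both $H\ge0$ and $H>0$ persist.

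**3. The decay of $J$.** In the arXiv version of [5], the bound $J=O(1/\log t)$ of Proposition 7.1 is deduced from $LJ\le2n\rho^{-2}(n-1-J)$. The constant $J=n-1$ satisfies this inequality, so that step needs a correction. The loss comes from using $|h|^2\ge H^2/n^2$ in place of $|h|^2\ge H^2/n$. Our Lemma gives directly $J\le(c^2-a^2)/(a^2+2nt)$.

## References

1. K. Ecker and G. Huisken, *Parabolic methods for the construction of spacelike slices of prescribed mean curvature in cosmological spacetimes*, Comm. Math. Phys. 135 (1991), 595–613.
2. Y. Gao and J. Mao, *Inverse mean curvature flow for spacelike graphic hypersurfaces with boundary in Lorentz–Minkowski space $\mathbb R^{n+1}_1$*, arXiv:2104.10600.
3. W. Klingenberg, B. Lambert and J. Scheuer, *A capillary problem for spacelike mean curvature flow in a cone of Minkowski space*, J. Evol. Equ. 25 (2025), article 15; arXiv:2304.02414.
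4. O. A. Ladyženskaja, V. A. Solonnikov and N. N. Ural'ceva, *Linear and Quasilinear Equations of Parabolic Type*, Amer. Math. Soc., 1968.
5. B. Lambert, *The perpendicular Neumann problem for mean curvature flow with a timelike cone boundary condition*, Trans. Amer. Math. Soc. 366 (2014), 3373–3388; arXiv:1108.3273. Numbering and comparisons refer to the arXiv version.
6. B. Lambert and J. D. Lotay, *Spacelike mean curvature flow*, arXiv:1808.01994.
7. G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.
8. A. Stahl, *Convergence of solutions to the mean curvature flow with a Neumann boundary condition*, Calc. Var. Partial Differential Equations 4 (1996), 421–441.
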